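\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tFSA}{\widetilde{\mathbf{FWS}}_A}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Optimal representation stability for moduli spaces of admissible covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

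\begin{document}

\begin{abstract}
For a finite abelian group $A$, Chang-Lee, Kannan and Tosteson gave the bound $g+5i$ for the generation degree of the homology groups $H_i(\Mbar^A_{g,n};\bbQ)$ of the spaces of pointed admissible $A$-covers. For every $g$ and $i$, we determine the best bound that holds for all $A$. It is $3i+1$ in genus zero, and it is $3i-4$ in every positive genus once $i\geq 3$. The extremal classes are built from explicit holomorphic forms on triple covers of $\cM_{0,3k+1}$. We also show that the $i$th Betti number has exponential growth rate at most $(\lfloor i/2\rfloor+1)|A|$, with equality for even $i$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite abelian group $A$. A point of the moduli space $\Mbar^A_{g,n}$ of \cite{JKK} consists of a stable $n$-pointed curve of genus $g$, an admissible $A$-cover of that curve, and a lift of each marked point to the cover. Chang-Lee, Kannan and Tosteson \cite{CKT} studied $H_i(\Mbar^A_{g,n};\bbQ)$ as $n$ grows. They bounded the exponential growth rate of its dimension by $(g+5i)|A|^2$, and its generation degree by $g+5i$, for $(g,i)\neq(0,0)$. This paper sharpens both bounds. We begin with the numerical statement.

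\begin{customthm}{A}\label{thmA}
Fix $A$, $g\geq0$ and $i\geq 0$. There is a constant $C$ such that, for $n\geq3$,
\[
\dim H_i(\Mbar^A_{g,n};\bbQ)\leq Cn^C\big((\lfloor i/2\rfloor+1)|A|\big)^n .
\]
If $i$ is even, this dimension is at least $C^{-1}((i/2+1)|A|)^n$ for all large $n$.
\end{customthm}

Thus the generating function of \cite[Theorem A]{CKT} has radius of convergence at least $1/((\lfloor i/2\rfloor+1)|A|)$, with equality for all $A$ and $g$ when $i$ is even.

\subsection{Generation over the category $\tFSA$}
In \cite{CKT}, a category $\tFSA$ of labelled sets and pointed surjections acts on homology by attaching genus zero covers at the marked points. Let $d_A(g,i)$ be the generation degree. Concretely, it is the least $d$ such that, for $n>d$, the group $H_i(\Mbar^A_{g,n};\bbQ)$ is spanned by classes from the boundary divisors on which two marked points have collided. We take this description as the definition; see Section \ref{sec:module}. The group $H_0$ is generated in degree at most one, so we assume $i\geq1$. Our main result is the optimal form of \cite[Theorem B]{CKT}.

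\begin{customthm}{B}\label{thmB}
Let $i\geq 1$. As $A$ ranges over all finite abelian groups,
\[
\max_A\, d_A(g,i)=
\begin{cases}
3i+1 & \text{if } g=0,\\
3i-4 & \text{if } g\geq1,\ i\geq 2 \text{ and } (g,i)\neq(1,2),\\
3 & \text{if } (g,i)=(1,2),\\
1 & \text{if } (g,i)=(1,1).
\end{cases}
\]
Each maximum is attained by a group of odd order. In the remaining case $g\geq2$, $i=1$, we have $H_1(\Mbar^A_{g,n};\bbQ)=0$ for all $A$ and $n$.
\end{customthm}

So the optimal bound does not grow with the genus. For $i\geq3$ it drops by five between genus zero and genus one, and is constant from then on.

\subsection{A fixed group}
The groups that we use to attain the maximum grow with $i$. Even so, the coefficient $3$ cannot be lowered at the cost of an additive constant depending on $A$ and $g$.

\begin{customthm}{C}\label{thmC}
Let $k\geq1$ and $A=(\bbZ/3)^{3k}$. Let $g\geq0$ and $r\geq1$, with $r\geq2$ if $g=0$. Then
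\[
d_A\big(g,\,r(k+2)\big)\geq r(3k+1)+1 .
\]
In particular, $\limsup_{i} d_A(g,i)/i\geq 3-5/(k+2)$ in every genus.
\end{customthm}

\subsection{Relation to other work}
Stability for the homology of $\Mbar_{g,n}$ under surjections originates with Tosteson \cite{Tos}, and Chen \cite{Chen} gave an approach through Morse theory. From \cite{Tos} we take the idea of rearranging trivalent subgraphs to bring two markings together. As in \cite{CKT}, we push classes to the boundary using purity and Harer's theorem, a method due to Arbarello and Cornalba \cite{AC}. The decomposition by characters is the Fourier transform of Sam and Snowden recalled in \cite[Section 3]{CKT}. The resulting labels and monodromy operators are familiar from the modular functor of the Drinfeld double of $A$; see \cite{BK}. Our choice of triple covers was suggested by the calculation of the cohomology of braid groups with Laurent polynomial coefficients in \cite{DPS}. The lower bound in Theorem \ref{thmA} is deduced from the asymptotics for $\Mbar_{0,n}$ in \cite{ACM}.

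\subsection{Summary of paper}
Section \ref{sec:covers} decomposes the homology by characters and proves the geometric lemmas we need. Section \ref{sec:module} describes generators in terms of cohomology classes. We prove the bound $3i+1$ in Section \ref{sec:graphs}, and improve it in positive genus in Section \ref{sec:positive}. Section \ref{sec:sharp} constructs the extremal classes, completing Theorems \ref{thmB} and \ref{thmC}. Theorem \ref{thmA} is proved in Section \ref{sec:growth}, and Section \ref{sec:questions} records what remains open.

\section{Pointed admissible $A$-covers}\label{sec:covers}

We work over $\bbC$, and from now on homology and cohomology have complex coefficients. For a finite set $X$ and $\ell\colon X\to A$, let $\Mbar^A_{g,X}(\ell)$ be the stack of pointed admissible covers with monodromy $\ell$. The covers may be disconnected. This is a smooth proper Deligne--Mumford stack with normal crossings boundary. Its map $p$ to $\Mbar_{g,X}$ is flat, proper and quasi-finite, and is \'etale over $\cM_{g,X}$; see \cite[Section 2]{JKK}. In particular, every component surjects onto $\Mbar_{g,X}$. We write $D_S\subset\Mbar_{g,X}$ for the divisor on which the points of $S$ lie on a rational tail, and $D_{xy}=D_{\{x,y\}}$.

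\subsection{Labels}
Put $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$ and
\[
B=A\oplus\Hom(A,\bbQ/\bbZ),\qquad q(a,\chi)=\chi(a),\qquad
\langle(a,\chi),(a',\chi')\rangle=\chi(a')+\chi'(a).
\]
The group $A^X$ acts on $\Mbar^A_{g,X}(\ell)$ by translating the lifts. For $v=(\ell,\chi)\colon X\to B$, let $H_i(g,v)$ be the eigenspace of $H_i(\Mbar^A_{g,X}(\ell))$ for the character $\ee\circ\chi$. Its dual is
\[
H^i(g,v)=H^i(\Mbar_{g,X};W_v),
\]
where $W_v$ is the corresponding eigensheaf of $p_*\bbC$. The monodromies sum to zero, $\ell_x$ fixes the lift at $x$, and the diagonal copy of $A$ acts trivially on the coarse space. Hence $W_v=0$ unless
\[
q(v_x)=0\ \text{ for all }x,\qquad\text{and}\qquad\sum_x v_x=0.
\]
We call such a $v$ a \emph{labelling}. For a labelling, $W_v$ is a local system of rank $|A|^{2g}$ on $\cM_{g,X}$ with finite monodromy. By normality, $W_v$ on $\Mbar_{g,X}$ is the direct image of this local system.

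Consider the Dehn twist about the boundary of a disc containing the points of $S$. It preserves the cover and translates the lifts in the disc by $\pm\sum_{x\in S}\ell_x$. It therefore acts on $W_v$ by the scalar
\begin{equation}\label{eq:twist}
\ee\Big(\pm q\Big(\sum_{x\in S}v_x\Big)\Big),
\end{equation}
with a sign depending only on conventions. For $S=\{x,y\}$ this is $\ee(\pm\langle v_x,v_y\rangle)$.

In genus zero, $W_v$ has rank one and is determined by these scalars. If the labels are pairwise orthogonal, then $W_v$ is constant, and
\begin{equation}\label{eq:untwisted}
H_*(0,v)=H_*(\Mbar_{0,X})\otimes H_0(0,v),\qquad \dim H_0(0,v)=1,
\end{equation}
compatibly with gluing. Otherwise $H_0(0,v)=0$. A labelling of at most three points is always pairwise orthogonal.

Gluing two marked points is unaffected by translating both lifts by the same element. So on eigenspaces, the gluing maps pair a label $w$ with the label $-w$. We say that a class \emph{comes from} a boundary stratum if it lies in the span of the images of the corresponding gluing maps.

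\subsection{Classes from the boundary}
Let $n=|X|$.

\begin{lemma}\label{lem:boundary}
Let $U\subset\Mbar_{g,X}$ be the complement of some boundary divisors. If $H^i_c(U;W_v)=0$, then $H_i(g,v)$ is spanned by classes from those divisors. This vanishing holds in each of the following cases:
\begin{enumerate}
\item $g=0$, $U$ is affine, and $i<n-3$;
\item $g,n\geq1$, $U=\cM_{g,X}$, and $i<2g-2+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the preimage of the union of the divisors. The vanishing says that $H^i(g,v)$ injects into $H^i(Z)$. The sources of the gluing maps are smooth and proper, and together they surject onto $Z$. Since $H^i(\Mbar^A_{g,X})$ is pure, a class that pulls back to zero on these sources restricts to zero on $Z$ \cite[Section 8.2]{Del}. This proves the first statement. Case (1) is Artin vanishing on the coarse space of $p^{-1}(U)$, which is affine with quotient singularities. Case (2) follows by Poincar\'e duality from Harer's theorem that the mapping class group has virtual cohomological dimension $4g-4+n$ \cite{Har}.
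\end{proof}

The next lemma uses an open subset of the space of chains of Losev and Manin \cite{LM}.

\begin{lemma}\label{lem:chain}
Let $s,t\in X$ be distinct. If $i<n-3$, then $H_i(0,v)$ is spanned by classes from the divisors $D_S$ with $S\subset X\smallsetminus\{s,t\}$.
\end{lemma}

\begin{proof}
The complement $U$ of these divisors parameterizes chains of rational curves with $s$ and $t$ at opposite ends. Consider the product of the forgetful maps to $\Mbar_{0,\{s,t,y,y'\}}=\bbP^1$ over all pairs $\{y,y'\}\subset X\smallsetminus\{s,t\}$. Then $U$ is the preimage of the affine space $\prod(\bbP^1\smallsetminus D_{yy'})$, so it is proper over that space. The cross-ratios determine the chain, so the map is finite. Thus $U$ is affine, and Lemma \ref{lem:boundary} applies.
\end{proof}

\begin{lemma}\label{lem:three}
Let $n=m+3\geq4$. Suppose that for some $x\in X$, at most two points $y$ satisfy $\langle v_x,v_y\rangle\neq0$. Then $H_m(0,v)$ is spanned by classes from the boundary.
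\end{lemma}

\begin{proof}
Since $\sum_{y\neq x}\langle v_x,v_y\rangle=-2q(v_x)=0$, the number of such $y$ is zero or two. Let $M=\cM_{0,X\smallsetminus x}$, which is smooth and affine of dimension $m-1$. Its preimage in $\Mbar_{0,X}$ is $M\times\bbP^1$. In the first case, remove one marked section to get $U=M\times\bbA^1$. On $U$ the sheaf $W_v$ is the pullback of a local system $L$, and $H^m_c(U;W_v)=H_c^{m-2}(M;L)=0$. In the second case, remove the two sections with nontrivial monodromy. Then $W_v$ is a nontrivial rank one local system on each fibre $\bbC^*$, so $H_c^*(U;W_v)=0$.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $v$ be a labelling of $Y$, where $|Y|=m+3$, and add a point $h$ with label $0$. For each $y\in Y$, the space $H_m(0,v\sqcup0)$ is spanned by classes from $D_{hy}$ and classes from strata with at least two nodes.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:boundary} to $U=(\cM_{0,Y}\times\bbP^1)\smallsetminus D_{hy}$, which is affine of dimension $m+1$. Apart from $D_{hy}$, the divisors removed are the $D_S$ with $h\in S$ and $|S|\geq3$. The two factors of such a divisor have dimensions adding to $m$. Consider a product of classes on them, with degrees adding to $m$. If one degree is less than the dimension of its factor, that class comes from the boundary by Lemma \ref{lem:boundary}. Otherwise both degrees equal the dimensions, and the class on the factor containing $h$ comes from the boundary by Lemma \ref{lem:three}.
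\end{proof}

\subsection{Elliptic tails}
The only labelling of one point is $0$, so $H^j(1,0)=H^j(\Mbar^A_{1,1})$. For $w\in B$ with $q(w)=0$, attaching a three-pointed rational curve gives a restriction map
\[
r_w\colon H^j(1,(w,-w))\to H^j(1,0),
\]
well defined up to a nonzero scalar.

\begin{lemma}\label{lem:heis}
If $j\leq1$ and $\langle w,w'\rangle\neq0$, the images of $r_w$ and $r_{w'}$ intersect trivially.
\end{lemma}

\begin{proof}
Let $W=W_0$ on $\cM_{1,1}$. Its fibre at $E$ is the space of functions on $\Hom(H_1(E;\bbZ),A)$. Let $\pi\colon\mathcal E\to\cM_{1,1}$ be the universal curve, viewed as an open substack of $\Mbar_{1,2}$. By \eqref{eq:twist}, $W_{(w,-w)}$ is a local system on $\mathcal E$, and gluing identifies its restriction to the zero section with $W$. By semisimplicity it splits as $\pi^*W^w\oplus W'$, where $W^w\subset W$ consists of the $\pi_1(E)$-invariants. On each fibre $W'$ is a sum of nontrivial characters, so $R\pi_*W'=0$. Hence the image of $r_w$ restricts into $H^j(\cM_{1,1};W^w)$.

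Write $w=(a,\chi)$, and push the first marked point around a nonseparating simple loop $\alpha$. This changes the monodromy $\rho$ of the cover by $\pm(\alpha\cdot{-})a$. It also translates the first lift, relative to the second, by $\pm\rho(\alpha)$ modulo $a$. So $\alpha$ acts by
\[
(T_{\alpha,w}\phi)(\rho)=\ee\big(\pm\chi(\rho(\alpha))\big)\,\phi\big(\rho\pm(\alpha\cdot{-})a\big),
\]
where the signs depend only on conventions. If $\alpha\cdot\beta=1$, the commutator of $T_{\alpha,w}$ and $T_{\beta,w'}$ is the scalar $\ee(\pm\langle w,w'\rangle)\neq1$. Therefore $W^w\cap W^{w'}=0$, and $W^w\oplus W^{w'}$ is a direct summand of $W$. A class in both images thus vanishes on $\cM^A_{1,1}$. Restriction from a smooth curve to a dense open subset is injective in degrees $0$ and $1$.
\end{proof}

\section{Module structures and primitive classes}\label{sec:module}

A morphism $(X,\ell_X)\to(Y,\ell_Y)$ in $\tFSA$ consists of a surjection $f$, along whose fibres $\ell_X$ sums to $\ell_Y$, and a function $X\to A$. It acts on homology by attaching a genus zero cover marked by $f^{-1}(y)$ at each $y$ with $|f^{-1}(y)|\geq2$, and then translating the lifts by the function.

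Every noninvertible morphism factors through one that identifies just two points $x,y$. Translations at $x$ and $y$ act transitively on the pointed covers of a three-pointed rational curve with given monodromy. So the part of the homology generated in lower degrees is exactly the span of the classes from the divisors $D_{xy}$. Dualizing leads to the following definition.

\begin{defn}
A class in $H^i(g,v)$ is \emph{primitive} if it vanishes on all classes from the divisors $D_{xy}$. For $i\geq1$, the generation degree $d_A(g,i)$ is the largest $|X|$ for which some labelling of $X$ carries a nonzero primitive class, and is $0$ if there is none.
\end{defn}

\begin{remark}
The action requires a compatible choice of components from which to take the genus zero covers. The transition data of \cite[Section 5]{CKT} do not always specify one. For example, if $A=(\bbZ/2)^2$ and $\ell$ lists its three nonzero elements, the cover is connected but $\Mbar^A_{0,3}(\ell)$ has two points. (The classification of components used there is restricted to prime cyclic groups in the corrected version of \cite{BCK}.) Primitive classes involve no such choice, and our proofs apply to every $A$.

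When $|A|$ is odd, as it is in all our examples, a compatible choice can be made as follows. Order the marked points along a line in a disc. Choose all lifts, including the one at infinity, by continuing one point over a boundary base point along standard paths. The resulting components are compatible with gluing. Exchanging neighbours $x<y$ translates the lift at $y$ by $\epsilon\ell_x$, for a fixed sign $\epsilon$. Now translate the lift at each $y$ in the disc by $\frac\epsilon2\sum_{x<y}\ell_x$. Compatibility with gluing is preserved, and the exchange becomes translation by $\frac\epsilon2(\ell_y,\ell_x)$ at $(x,y)$. This is the effect of a power of the Dehn twist about $\{x,y\}$, so the component no longer depends on the order.
\end{remark}

\section{Decorated graphs and finite generation}\label{sec:graphs}

In this section and the next, fix a nonzero primitive class $\omega\in H^i(g,v)$, where $i\geq1$ and $n=|X|\geq1$.

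\begin{defn}
A \emph{decorated graph} is a stable graph of genus $g$ with legs $X$, together with a labelling $v_u$ of the flags at each vertex $u$ and a class in $H_{i_u}(g_u,v_u)$. We require that the labels extend $v$, that the two halves of each edge have opposite labels, and that $\sum i_u=i$. The graph is \emph{live} if $\omega$ is nonzero on the class obtained by gluing. It is \emph{maximal} if it has the largest number of edges among live graphs.
\end{defn}

Live graphs with one vertex exist, so maximal graphs exist. We will repeatedly contract some edges of a live graph and rewrite the resulting vertex class as a sum of glued classes. At least one summand then gives a live graph.

Let $n_u$ be the number of flags at $u$. Call $u$ \emph{positive} if $i_u>0$, and \emph{critical} if it is positive with $g_u=0$ and $n_u=i_u+3$. The word \emph{trivalent} will always refer to vertices of genus zero. In a maximal graph no vertex class is a sum of classes from the boundary. Lemmas \ref{lem:boundary} and \ref{lem:three} therefore give the following.

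\begin{lemma}\label{lem:vertices}
Let $u$ be a vertex of a maximal graph.
\begin{enumerate}
\item If $g_u=0$ then $n_u\leq i_u+3$, and otherwise $n_u\leq i_u+2-2g_u$. In particular, $i_u=0$ exactly when $u$ is trivalent.
\item If $u$ is critical, each flag at $u$ pairs nontrivially with at least three other flags at $u$.
\end{enumerate}
\end{lemma}

Remove the positive vertices from the topological realization of a maximal graph. We call the connected components that remain \emph{regions}. A region may be a single open edge or a single leg. Its \emph{genus} is its first Betti number, and it is \emph{marked} if it contains a leg.

A connected subgraph of trivalent vertices can be \emph{reshaped}: we can replace it by any connected trivalent graph with the same genus and external flags, and choose decorations so that the result is again maximal. Indeed, every component of a space of covers meets the fibre over any given zero-dimensional stratum, so $H_0$ is spanned by classes from that stratum. The number of edges does not change. It follows that
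\begin{equation}\label{eq:oneleg}
\text{each region of a maximal graph contains at most one leg.}
\end{equation}
For otherwise we could reshape it so that two legs share a trivalent vertex, contradicting primitivity.

The \emph{incidence graph} has a vertex for each positive vertex and for each region, and an edge for each flag at a positive vertex. It is connected. Let $b$ be its first Betti number, and let $e$ be the number of unmarked regions. By \eqref{eq:oneleg} there are $n+e$ regions, so $n+e=1+\sum(n_u-1)-b$, summed over positive vertices. Equivalently,
\begin{equation}\label{eq:count}
3i+1-n=b+e+\sum_{u\text{ positive}}c_u,\qquad c_u:=3i_u+1-n_u.
\end{equation}

\begin{prop}\label{prop:upper}
For all $A$, $g$ and $i\geq1$, we have $d_A(g,i)\leq3i+1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:vertices}, a positive vertex has $c_u\geq2i_u-2\geq0$. Now apply \eqref{eq:count}.
\end{proof}

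\section{The generation degree in positive genus}\label{sec:positive}

\subsection{Handles and cycles}
Call a vertex \emph{elliptic} if $(g_u,n_u,i_u)=(1,1,1)$.

\begin{lemma}\label{lem:handle}
In a maximal graph, a region adjacent to a critical vertex has genus zero and is not adjacent to an elliptic vertex.
\end{lemma}

\begin{proof}
Suppose this fails at a critical vertex $u$. By a \emph{tail} we mean an elliptic vertex, or a trivalent vertex with a loop. The edge to a tail has label $0$, and by Lemma \ref{lem:vertices}(2) no flag at $u$ has label $0$. After reshaping, we may therefore assume that a tail is attached to a trivalent vertex $\tau$ adjacent to $u$.

The tail carries a class in $H_j(1,0)$ with $j\leq1$. Varying this class and evaluating $\omega$ defines a nonzero element $f\in H^j(1,0)$. Contract the edge from $\tau$ to $u$. This gives a class $\xi\in H_{i_u}(0,v_u\sqcup0)$, where the extra flag $h$ leads to the tail.

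Let $y$ be any other flag of the contracted vertex. By Lemma \ref{lem:slide}, $\xi$ is the sum of a class $\xi_y$ from $D_{hy}$ and classes from strata with at least two nodes. The latter give graphs with more edges than a maximal graph, so they contribute zero for every class on the tail. For $j=0$ we use here that $H_0(1,0)$ is spanned by classes from the graph with one loop. Thus $f$ can be computed with $\xi_y$ in place of $\xi$.

Contracting the edge to the tail now shows that $f$ lies in the image of $r_{v_y}$. This holds for every $y$, so Lemma \ref{lem:heis} makes the labels at $u$ pairwise orthogonal. This contradicts Lemma \ref{lem:vertices}(2).
\end{proof}

\begin{lemma}\label{lem:cycle}
Choose a cycle of least length among all cycles in all maximal graphs. No edge of this cycle joins two distinct vertices that are each critical or trivalent.
\end{lemma}

\begin{proof}
Contract such an edge. The new vertex has genus zero, and the degree of its class is one less than the dimension of its moduli space. Apply Lemma \ref{lem:chain}, with $s,t$ the two flags of the cycle at this vertex. We obtain a live graph with the original number of edges in which $s$ and $t$ lie at the same vertex. This maximal graph has a shorter cycle.
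\end{proof}

\subsection{Four-valent vertices of degree two}
An \emph{$F$-vertex} is a vertex with $(g_u,n_u,i_u)=(0,4,2)$. In a live graph its labels are pairwise orthogonal, because $H^2(\bbP^1;W_{v_u})\neq0$.

Contract an edge from an $F$-vertex to a trivalent vertex, and suppose that the five resulting labels are pairwise orthogonal. By \eqref{eq:untwisted}, the new vertex class is the class of a boundary curve in $\Mbar_{0,5}$ tensored with some $z\in H_0$. For any two of the five flags, write $[jk]$ for the value of $\omega$ when this class is replaced by $[D_{jk}]\otimes z$. This is the value on a graph with the original number of edges, in which $j,k$ lie on a trivalent vertex and the other three flags lie on an $F$-vertex. That graph is maximal if $[jk]\neq0$. Keel's relation \cite{Keel} gives
\begin{equation}\label{eq:keel}
[jk]+[lm]=[jl]+[km]
\end{equation}
for any four distinct flags $j,k,l,m$.

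\begin{thm}\label{thm:positive}
If $g\geq1$ and $n\geq3i-3$, then $(i,n)=(1,1)$ or $(g,i,n)=(1,2,3)$.
\end{thm}

\begin{proof}
By \eqref{eq:count}, every maximal graph satisfies $b+e+\sum c_u\leq4$. Lemma \ref{lem:vertices}(1) then leaves three kinds of positive vertex: critical vertices, with $c_u=2i_u-2$; $F$-vertices, with $c_u=3$; and elliptic vertices, with $c_u=3$. So at most one positive vertex is not critical, and if there is one then $b+e\leq1$.

Suppose that a maximal graph has an elliptic vertex. By Lemma \ref{lem:handle}, the region next to it meets no other positive vertex. Then $i=1$, and $n=1$ by \eqref{eq:oneleg}. We may therefore assume that all vertices of all maximal graphs have genus zero. Since $g\geq1$, each maximal graph has a cycle. By Lemma \ref{lem:handle}, the only positive vertex that a region of positive genus can meet is an $F$-vertex.

\smallskip
\emph{Step 1: in a maximal graph, no positive vertex carries a loop.}
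A loop at $u$ gives $b\geq1$ and $e\geq1$, so $c_u\leq2$. Thus $u$ is critical with at most five flags. The labels on the loop are opposite, so the other two or three labels sum to zero and are pairwise orthogonal. Each of them pairs nontrivially with at most two flags, contradicting Lemma \ref{lem:vertices}(2).

\smallskip
\emph{Step 2: in a maximal graph, every marked region has genus zero.}
Suppose that a marked region $R$ has positive genus, and choose a flag of the $F$-vertex leading to $R$. Because $b+e\leq1$, two of the other flags lead to marked regions distinct from each other and from $R$. Call them $2$ and $3$, and call the last flag $4$.

Reshape $R$ so that the chosen flag leads to a trivalent vertex $\tau$ with further flags $h$ and $1$. Here $h$ leads to a trivalent vertex with a loop, and $1$ leads to the rest of $R$, including its leg. Since $h$ has label zero, the labels of $h,1,2,3,4$ are pairwise orthogonal. By \eqref{eq:oneleg} we have $[12]=[13]=[23]=0$, so \eqref{eq:keel} gives
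\[
[h2]=[h3]=[h1]\neq0.
\]
Let the halves $s,t$ of the loop have labels $w,-w$. The graph for $[hj]$ contains a tree of two trivalent vertices with external labels $w,-w,v_j,-v_j$, whose class in $H_0$ is nonzero. So $w$ is orthogonal to $v_1,v_2,v_3$, and hence also to $v_4$.

Return to the graph for $[h1]$. Reshape that tree so that $t$ and $1$ share a vertex. The vertex next to the $F$-vertex now carries $s$ and a flag $1'$ leading to $t$ and $1$. The labels $w,\ v_1-w,\ v_2,\ v_3,\ v_4$ are pairwise orthogonal, so
\[
[s1']+[23]=[s2]+[1'3].
\]
The first term is nonzero. Both $s$ and $1'$ lead through trivalent vertices to the leg of $R$, so the other three terms vanish by \eqref{eq:oneleg}. This is a contradiction.

\smallskip
\emph{Step 3: some maximal graph has a loop.}
Suppose not. By Lemma \ref{lem:cycle}, a shortest cycle has length two and passes through an $F$-vertex. Its other vertex $\tau$ is trivalent, since otherwise both edges would be unmarked regions. So $b=1$ and $e=0$. Let $1,2$ be the remaining flags of the $F$-vertex, and $3$ the remaining flag of $\tau$. These three flags lead, within their regions, to three different legs.

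Write the class at the $F$-vertex as $[\Mbar_{0,4}]\otimes z$. Express $z$ as glued from two trivalent vertices, so that together with $\tau$ they form a triangle with external flags $1,2,3$. For each side $\sigma$ of the triangle, contract $\sigma$, tensor the resulting degree zero class with $[\Mbar_{0,4}]$, and let $\phi_\sigma$ be the value of $\omega$. One of these three values is our original nonzero value.

All labels on the triangle lie in the subgroup generated by the labels of the $F$-vertex, so they are pairwise orthogonal. Contract two sides $\sigma,\sigma'$. Let $s,t$ be the halves of the third side, and let $j,k$ be the external flags at its respective ends. Then \eqref{eq:keel} reads
\[
\phi_\sigma+\phi_{\sigma'}=[sj]+[tk]=[st]+[jk].
\]
Here $[st]=0$ because its graph has a loop, and $[jk]=0$ by \eqref{eq:oneleg}. So any two of the three values sum to zero. They all vanish, which is a contradiction.

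\smallskip
\emph{Step 4: conclusion.}
By Steps 1--3, some maximal graph has an unmarked region $R$ of positive genus, and hence an $F$-vertex. Thus $e=1$ and $b=0$. The region $R$ is attached by a single flag $h$ of the $F$-vertex, whose label is zero. All other regions are marked and have genus zero, so $R$ has genus $g$. Let $1,2,3$ be the other flags of the $F$-vertex.

If $g\geq2$, reshape $R$ into two branches $h',h''$ of positive genus, meeting at a trivalent vertex next to the $F$-vertex. Both have label zero. In the relation
\[
[h'h'']+[12]=[h'1]+[h''2],
\]
the first term is nonzero, while the others vanish by \eqref{eq:oneleg} and Step 2. Hence $g=1$.

Suppose there is another positive vertex. Then one of the three marked regions at the $F$-vertex, say the first, meets a critical vertex. Reshape it so that the trivalent vertex next to the $F$-vertex carries the leg $x$ and one further flag $c$. Contract the edge between these two vertices, to obtain the five flags $x,c,2,3,h$. If their labels are pairwise orthogonal, then
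\[
[xc]+[h2]=[x2]+[ch].
\]
The first term is nonzero. The other three vanish, by Step 2, by \eqref{eq:oneleg}, and by Lemma \ref{lem:handle} respectively.

If the labels are not pairwise orthogonal, consider the map $\Mbar_{0,5}\to\Mbar_{0,4}$ forgetting $h$. The eigensheaf is pulled back from a nontrivial rank one local system, which extends over the point $D_{23}$ because $\langle v_2,v_3\rangle=0$. Moving a fibre around a loop with nontrivial monodromy shows that its twisted homology class is zero. The fibre over $D_{23}$ is $D_{xc}\cup D_{23}$, so our class from $D_{xc}$ also comes from $D_{23}$. This contradicts \eqref{eq:oneleg}.

So the $F$-vertex is the only positive vertex, and $(g,i,n)=(1,2,3)$.
\end{proof}

\subsection{The first homology}

\begin{prop}\label{prop:h1}
If $g\geq2$, then $H_1(\Mbar^A_{g,n})=0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:positive} there are no generators with $n\geq2$, so we may assume $n\leq1$. The covers are then classified by homomorphisms from the first homology of the closed curve to $A$. So a class in $H^1$ of a component restricts injectively to a homomorphism $\Gamma\to\bbC$, where $\Gamma$ is a finite index subgroup of the mapping class group containing the Torelli group. Since the class extends over the boundary, it kills all powers of Dehn twists lying in $\Gamma$. It therefore kills separating twists and bounding pair maps, which generate the Torelli group by the theorem of Birman and Powell; see \cite[Chapter 6]{FM}. Hence it factors through a finite index subgroup of $\mathrm{Sp}_{2g}(\bbZ)$. Such a group has property (T), and so has finite abelianization \cite{BHV}.
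\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Holomorphic forms in genus zero}
For $I\subset\{1,\dots,s\}$ put $\Delta(z_I)=\prod_{j<j'\in I}(z_{j'}-z_j)$. Define an $a$-form on $\bbC^s$ by
\[
P_{s,a}=\sum_{|I|=a}\sgn(I,I^c)\,\Delta(z_I)^2\,\Delta(z_{I^c})\,dz_I,
\]
where $\sgn(I,I^c)$ is the sign of the shuffle. This form is nonzero, and it is alternating under permutations of the coordinates.

\begin{lemma}\label{lem:contract}
If $a\geq1$ and $0\leq c\leq s-3a+1$, the contraction of $P_{s,a}$ with $\sum_j z_j^c\,\partial/\partial z_j$ is zero.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the coefficient of $dz_T$ for $T=\{1,\dots,a-1\}$. Up to sign, it is
\[
\Delta(z_T)^2\sum_{j=a}^s(-1)^{j-a}f(z_j)\,\Delta(z_{T^c\smallsetminus j}),
\qquad f(z)=z^c\prod_{t\in T}(z-z_t)^2 .
\]
The sum is the determinant with rows $(f(z_j),1,z_j,\dots,z_j^{s-a-1})$ for $j\notin T$. It vanishes because $\deg f=c+2a-2\leq s-a-1$.
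\end{proof}

\begin{prop}\label{prop:form}
Let $k\geq1$, $n=3k+1$ and $A=(\bbZ/3)^{3k}$. There is a labelling $v$ of $n$ points such that $\langle v_x,v_y\rangle\neq0$ for all $x\neq y$, and $H^k(0,v)\neq0$. Every class in $H^k(0,v)$ is primitive.
\end{prop}

\begin{proof}
Write $A=(\bbZ/3)^n/\langle(1,\dots,1)\rangle$, and let $\ell_x$ be the images of the basis vectors. Set $\chi_x(\ell_x)=0$, and $\chi_x(\ell_y)=2/3$ for $y\neq x$. Since $3$ divides $n-1$, this defines a labelling, with $\langle v_x,v_y\rangle=1/3$ for $x\neq y$. As $q(v_x+v_y)\neq0$, no nonzero class in this eigenspace comes from $D_{xy}$. So every cohomology class is primitive.

On the triple cover $w^3=\Delta(z_1,\dots,z_n)$ of the configuration space, consider
\[
\Omega=w^{-2}P_{n,k}.
\]
Apply a M\"obius transformation $z\mapsto(\alpha z+\beta)/(\gamma z+\delta)$ of determinant one, and put $J=\prod_j(\gamma z_j+\delta)$. Each term of $P_{n,k}$ is multiplied by $J^{-2k}$, and $\Delta$ is multiplied by $J^{-3k}$. Lift the action by $w\mapsto J^{-k}w$. The matrix $-1$ acts trivially because $kn$ is even, and $\Omega$ is invariant. By Lemma \ref{lem:contract} with $c=0,1,2$, its contractions with the vector fields of the action vanish.

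So $\Omega$ descends to a nonzero $k$-form on a triple cover of $\cM_{0,n}$, with monodromy $\ee(1/3)$ about each $D_{xy}$. By \eqref{eq:twist}, after replacing $\chi$ by $-\chi$ if necessary, it defines a holomorphic form on $\cM^A_{0,n}(\ell)$ in the eigenspace $v$.

We claim that $\Omega$ extends over the boundary. By symmetry it suffices to consider $D_S$ for $S=\{1,\dots,s\}$. Substitute $z_j=tu_j$ for $j\in S$, with $u_1=0$ and $u_2=1$. This gives a smooth chart at a general point of $D_S$, in which $D_S$ is $t=0$. We have $dz_j=t(du_j+u_j\,dt/t)$ for $j\in S$. So a term of $\Omega$ with $|I\cap S|=a$ is $t^\nu$ times a form with at most a logarithmic pole, where
\[
\nu=a(a-1)+a+\binom{s-a}{2}-\frac23\binom s2=\frac{(s-3a)(s-3a-1)}{6}\geq0.
\]
The terms with $\nu>0$ are holomorphic on the cover. We have $\nu=0$ only if $s=3a$ or $s=3a+1$, which determines $a$. At $t=0$, the factors $z_{j'}-z_j$ with $j\in S$ and $j'\notin S$ do not depend on $j$. The residue of the sum of these terms is therefore a multiple of the contraction of $P_{s,a}(u)$ with $\sum u_j\,\partial/\partial u_j$. This vanishes by Lemma \ref{lem:contract} with $c=1$.

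Thus $\Omega$ is holomorphic in codimension one, and hence on the whole smooth stack $\Mbar^A_{0,n}(\ell)$. By Hodge theory its cohomology class is nonzero.
\end{proof}

\subsection{Attaching rational tails}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $X=\{x_0\}\sqcup S_1\sqcup\dots\sqcup S_r$, with $|S_j|=3k+1$. Give $x_0$ the label $0$, and give each $S_j$ the labelling of Proposition \ref{prop:form}. Let $Z$ be the preimage, in the space of covers, of
\[
D_{S_1}\cap\dots\cap D_{S_r}\cong
\Mbar_{g,\{x_0,\bullet_1,\dots,\bullet_r\}}\times\prod_j\Mbar_{0,S_j\sqcup\{*_j\}}.
\]
The covers are unramified at these $r$ nodes. So $Z$ is smooth of codimension $r$, its normal bundle is pulled back from the base, and the gluing map to $Z$ is an $A^r$-torsor.

Let $\pi_j$ forget the unramified point $*_j$. The class $\beta=1\otimes\bigotimes_j\pi_j^*\Omega$ is $A^r$-invariant, so it descends to $Z$. Let $\omega\in H^{r(k+2)}(g,v)$ be its Gysin image. The self-intersection formula gives
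\[
\omega|_Z=\beta\prod_j(-\psi_{\bullet_j}-\psi_{*_j}).
\]
The K\"unneth component of degree zero on the first factor is $\pm1\otimes\bigotimes_j\psi_{*_j}\pi_j^*\Omega$. It is nonzero by the projection formula, since $\psi_{*_j}$ has positive degree on the fibres of $\pi_j$. So $\omega\neq0$.

If $x,y$ lie in the same $S_j$, then $q(v_x+v_y)\neq0$, so $\omega$ vanishes on classes from $D_{xy}$. For any other pair, $x$ and $y$ lie on different components of every curve underlying a point of $Z$, so the preimage of $D_{xy}$ misses $Z$. Hence $\omega$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The upper bounds and the vanishing statement are Proposition \ref{prop:upper}, Theorem \ref{thm:positive} and Proposition \ref{prop:h1}. For $g=0$ the bound is attained by Proposition \ref{prop:form}. For $g\geq1$ and $i\geq3$ it is attained by Theorem \ref{thmC}, with $r=1$ and $k=i-2$.

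For $i=2$, take $A$ trivial. If $g\geq2$, the nonzero class $\psi_1$ on $\Mbar_{g,2}$ restricts to zero on $D_{12}$. If $g=1$, consider $\lambda+D_{12}+D_{13}+D_{23}+D_{123}$ on $\Mbar_{1,3}$. It restricts on each $D_{xy}\cong\Mbar_{1,2}$ to $\lambda-\psi_1+D_{12}=0$. It is nonzero, since it has degree $3-1=2$ on a curve $\Mbar_{0,4}\subset D_{123}$.

Finally, for $(g,i)=(1,1)$ take $A=\bbZ/11$. The nontrivial covers form a component of $\Mbar^A_{1,1}$ whose coarse space is the genus one modular curve $X_1(11)$. With only one marked point, every class is primitive.
\end{proof}

\section{Growth of Betti numbers}\label{sec:growth}

Here $C$ denotes a constant independent of $n$ and $v$, which may change from line to line.

\begin{lemma}\label{lem:open}
For fixed $A$, $g$ and $j$, and $n\geq1$, we have $\dim H^j(\cM^A_{g,n})\leq Cn^C|A|^n$.
\end{lemma}

\begin{proof}
We may assume $n\geq3$. Forget points one at a time until three remain. Each fibre is homotopy equivalent to a wedge of at most $2g+n$ circles. By the Leray spectral sequence, the Poincar\'e polynomial of $H^*(\cM_{g,n};W_v)$ is bounded coefficientwise by a fixed polynomial times $(1+(2g+n)t)^n$. So each labelling contributes at most $Cn^C$ in degree $j$, and it remains to count those that contribute.

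Suppose a label $a$ occurs at least $2j+4$ times, and $\langle a,v_y\rangle\neq0$ for some $y$. Forget $m=2j+1$ of the points labelled $a$. The fibre is the ordered configuration space of $m$ points on a punctured curve $\Sigma$. By \eqref{eq:twist}, $W_v$ extends to a local system on $\Sigma^m$, and a loop around $y$ in any one factor acts by a nontrivial scalar.

In the Leray spectral sequence for the inclusion into $\Sigma^m$, the term $E_2^{s,t}$ is a sum of groups $H^s(\Sigma^{m-t};W_v)$, taken over diagonals of codimension $t$ \cite{Tot}. On such a diagonal, at least $m-2t$ factors correspond to single points. The local system is a sum of external tensor products of irreducible local systems, and these have no invariants on those factors. So $E_2^{s,t}=0$ unless $s+2t\geq m$, which forces $s+t>j$. The fibre thus has no cohomology in degrees at most $j$, and $H^j(\cM_{g,n};W_v)=0$.

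For a labelling that contributes, the labels occurring at least $2j+4$ times therefore generate a subgroup $I\subset B$ with $I\subset I^\perp$. The pairing on $B$ is perfect, so $|I|\leq|A|$. All but boundedly many points have labels in $I$, so there are at most $Cn^C|A|^n$ such labellings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $k=\lfloor i/2\rfloor$. The locus $Z_r\subset\Mbar^A_{g,n}$ where the base curve has exactly $r$ nodes is smooth of codimension $r$. The Gysin sequences give
\[
\dim H^i(\Mbar^A_{g,n})\leq\sum_{r=0}^k\dim H^{i-2r}(Z_r).
\]
A stable graph with at most $k$ edges has at most $k+1$ vertices, so there are at most $C(k+1)^n$ such graphs. For each one, the cohomology of the stratum injects into that of $\prod_u\cM^A_{g_u,n_u}$, and $\sum n_u\leq n+2k$. Lemma \ref{lem:open} gives the upper bound.

Now let $i=2k$. The trivial covers form $|A|^{n-1}$ components isomorphic to $\Mbar_{g,n}$. If $g\geq1$, attaching a fixed curve of genus $g$ induces a map $H^*(\Mbar_{g,n})\to H^*(\Mbar_{0,n+1})$. Its image contains the boundary divisors, which generate the target as a ring \cite{Keel}, so it is surjective. In every genus, the lower bound now follows from the asymptotic
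\[
\dim H^{2k}(\Mbar_{0,n})\sim\frac{(k+1)^{k+n-1}}{(k+1)!}
\]
of \cite[Theorem 1.3]{ACM}.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Individual groups}
Theorem \ref{thmB} determines the maximum of $d_A(g,i)$ over $A$, but not its value for a given group. What is $\limsup_i d_A(g,i)/i$? By Theorems \ref{thmB} and \ref{thmC}, its supremum over all $A$ is $3$. We do not know whether a single group attains this value.

\subsection{Odd degrees}
Proposition \ref{prop:h1} shows that the upper bound in Theorem \ref{thmA} need not be attained for odd $i$. How does the growth rate in odd degree depend on $A$ and $g$?

\end{document}
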